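\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[totalwidth=14.5cm,totalheight=22.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{principal}{Theorem}
\renewcommand{\theprincipal}{\Alph{principal}}
\newtheorem{corx}{Corollary}
\renewcommand{\thecorx}{\Alph{corx}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}^2}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\psl}{\mathrm{PSL}(2,\mathbb{R})}
\newcommand{\ads}{\mathbb{A}\mathrm{d}\mathbb{S}^3}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\dev}{\mathrm{dev}}

\begin{document}

\title[Domination by branched immersions]{Domination by branched immersions and anti-de Sitter geometry: short proofs}
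\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diaf, Mesbah and Sagman determined when an equivariant harmonic map to the hyperbolic plane is dominated by a branched harmonic immersion with the same Hopf differential. They deduced the existence of dominating representations with prescribed Euler number, and they associated a branched anti-de Sitter $3$-manifold with each dominating pair. We give short proofs of these three theorems. The difference of the two pullback metrics factors as a product, the dominating map comes from one scalar equation, and the $3$-manifold is cut out by one incidence relation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be the fundamental group of an oriented surface $\Sigma$, and write $(\Hyp,\sigma)$ for the hyperbolic plane of curvature $-1$. Given $\rho:\Gamma\to\psl$, a map $f:\widetilde\Sigma\to\Hyp$ is \emph{$\rho$-equivariant} if $f\circ\gamma=\rho(\gamma)\circ f$ for all $\gamma\in\Gamma$. The tensor $f^*\sigma$ then lives on $\Sigma$. For two equivariant $C^1$ maps, the \emph{domination} relation $f^*\sigma<h^*\sigma$ means that $h^*\sigma-f^*\sigma$ is positive semi-definite everywhere, and positive definite wherever $h$ is an immersion.

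When $\Sigma$ is closed and $h$ is a diffeomorphism, this is the contraction condition that governs closed anti-de Sitter $3$-manifolds, by work of Salein \cite{Sal} and Kassel \cite{Kas}. Deroin--Tholozan \cite{DT} and Gu\'eritaud--Kassel--Wolff \cite{GKW} showed that each non-Fuchsian representation is dominated in this way by a Fuchsian one. In \cite{DMS}, Diaf, Mesbah and Sagman extended the theory to the case where $h$ is a \emph{branched immersion}: an immersion off a discrete set, near each point of which it reads $z\mapsto z^n$ in suitable local coordinates. When this is a hypothesis, we only need the coordinates to be continuous. When it is a conclusion, we will produce $C^1$ coordinates.

The purpose of this paper is to give simpler proofs of the main theorems of \cite{DMS}. The statements are due to those authors, and we keep their lettering. No result of \cite{DMS} is used.

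\subsection{Main results}
The first theorem produces dominating representations of every larger Euler number.

\begin{principal}\label{thmA}
Let $X$ be a closed Riemann surface of genus $g\geq2$ and $\Gamma=\pi_1(X)$. Suppose that $\rho:\Gamma\to\psl$ satisfies $0<\eu(\rho)<2g-2$ and that its equivariant harmonic map $f:\widetilde X\to\Hyp$ is a branched immersion. For each integer $1\leq k\leq 2g-2-\eu(\rho)$, there are a representation $j$ with $\eu(j)=\eu(\rho)+k$ and a $j$-equivariant harmonic branched immersion $h:\widetilde X\to\Hyp$ with $f^*\sigma<h^*\sigma$.
\end{principal}

The second describes the geometry of a dominating pair. We model the anti-de Sitter (AdS) space $\ads$ on $\psl$, with $\psl^2$ acting by $(g_1,g_2)\cdot A=g_1Ag_2^{-1}$. Branched AdS manifolds are recalled in Definition \ref{def:branched}.

\begin{principal}\label{thmB}
Let $\Sigma$ be an oriented hyperbolic surface, closed or not, with fundamental group $\Gamma$. Let $f,h:\widetilde\Sigma\to\Hyp$ be $C^1$ maps, equivariant for $\rho$ and $j$ respectively. Suppose that $h$ is a branched immersion with singular set $C$, and that $f^*\sigma<h^*\sigma$. Then
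\[
M=\{(x,A)\in\widetilde\Sigma\times\psl:\ A(f(x))=h(x)\}
\]
is an open solid torus, and the following hold.
\begin{enumerate}
\item The formula $\gamma\cdot(x,A)=(\gamma x,\,j(\gamma)A\rho(\gamma)^{-1})$ defines a free and properly discontinuous action of $\Gamma$ on $M$.
\item The projection $\mathcal F:M\to\widetilde\Sigma$ is continuous and equivariant, and its fibers are circles.
\item The complement $M_*$ of $\mathcal L=\mathcal F^{-1}(C)$ is an AdS manifold, and $\mathcal F:M_*\to\widetilde\Sigma\setminus C$ is a principal $\Sone$-bundle whose fibers are timelike geodesics.
\item The quotient $M_*/\Gamma$ is a branched AdS manifold with singular locus $\mathcal L/\Gamma$. With $C_0=C/\Gamma$, its holonomy is the composition
\[
\pi_1(M_*/\Gamma)\xrightarrow{\ \mathcal F_*\ }\pi_1(\Sigma\setminus C_0)\longrightarrow\Gamma\xrightarrow{\ (j,\rho)\ }\psl^2,
\]
the middle arrow being induced by inclusion.
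\end{enumerate}
\end{principal}

In \cite{DMS} the acting group is written $\Gamma_{j,\rho}$, and its action is given by the same formula. We write $\Gamma$ because $(j,\rho)$ need not be injective. Theorem \ref{thmB} applies to every pair furnished by Theorem \ref{thmA}, and this is \cite[Corollary B]{DMS}.

\subsection{Harmonic maps and domination}
An equivariant harmonic map that is not anti-holomorphic has \emph{holomorphic data} $(\phi,D)$, where $\phi$ is its Hopf differential and $D$ is the divisor of zeros of $\partial f$. For divisors, $D<D'$ means $D\leq D'$ and $D\neq D'$. The divisor of $\phi$ is written $(\phi)$, with the convention that $(0)$ is larger than every divisor. Theorem \ref{thmA} rests on the following criterion.

\begin{principal}\label{thmC}
On a closed Riemann surface of genus $g\geq 2$, let $f$ and $h$ be equivariant harmonic maps with holomorphic data $(\phi,D_1)$ and $(\phi,D_2)$, where both divisors have degree at most $2g-2$. If $h$ is a branched immersion, then
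\[
f^*\sigma<h^*\sigma\quad\Longleftrightarrow\quad D_2<D_1\ \text{ and }\ D_1+D_2<(\phi).
\]
\end{principal}

\setcounter{corx}{2}
\begin{corx}\label{corC}
If in Theorem \ref{thmC} one assumes instead that $f$ is a branched immersion, then $f^*\sigma<h^*\sigma$ is equivalent to $D_2<D_1$.
\end{corx}

\subsection{Comparison with earlier work}
There are three simplifications.

First, \cite{DMS} proves Theorem \ref{thmC} by dividing the surface according to the signs of the two Jacobians and comparing energies region by region. We replace this by the identity
\[
h^*\sigma-f^*\sigma=\Big(1-\frac{H(f)}{H(h)}\Big)\Big(1-\frac{L(f)}{H(h)}\Big)H(h)\,\nu ,
\]
in which $H$ and $L$ are the holomorphic and anti-holomorphic energies with respect to a conformal metric $\nu$. Each factor accounts for one of the two conditions on the divisors. Its sign is given by Lemma \ref{lem:comparison}, whose first half is the inequality of \cite[Section 3.1]{DMS}, proved here in one step. The use of the maximum principle for such inequalities goes back to \cite[Section 1.8]{SY} and \cite{DT}; see also \cite{BBDH,SG}.

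Second, the map $h$ of Theorem \ref{thmA} is obtained in \cite{DMS} from a parametrization of all reductive representations, by way of $G$-Higgs bundles, the non-abelian Hodge correspondence and existence theory for affine Toda equations. We construct $h$ directly, in Proposition \ref{prop:existence}. That proposition also follows from Hitchin's work \cite[Section 10]{Hit} together with \cite{BBDH,SG}, and the ingredients of our proof are classical. The scalar equation is of the type solved by Kazdan--Warner \cite{KW} and Bryan--Wentworth \cite{BW}, and the flat connection we integrate is Hitchin's, written in a unitary frame.

Third, following Janigro's thesis \cite{Jan}, the manifold of Theorem \ref{thmB} is built in \cite{DMS} by gluing open subsets of $\ads$ and attaching circles. Its holonomy is then computed with angular forms and stabilizers of lifted geodesics. We define it at once as a subset of a product, and one homotopy gives the holonomy of both the meridian and the longitude. The timelike geodesics $\{A:A(f(x))=h(x)\}$ come from Gu\'eritaud--Kassel \cite{GK}. In the unbranched case, Alessandrini--Li \cite{AL} already built the circle bundle first and deduced from domination that a tautological map is a local diffeomorphism. Section \ref{sec:bundle} is a coordinate-free form of their argument. The inequality \eqref{eq:radial}, and its proof by path lifting, appear in \cite[Section 6.1]{DMS}.

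We do not revisit the examples of Euler number zero in \cite[Theorem D]{DMS}.

\subsection{Outline of the paper}
Section \ref{sec:prelim} lists the textbook facts that we use. Theorems \ref{thmC} and \ref{thmA} are proved in Section \ref{sec:domination}. Section \ref{sec:ads} recalls the definition of a branched AdS manifold, and Section \ref{sec:B} proves Theorem \ref{thmB}. The last two sections do not depend on Sections \ref{sec:prelim} and \ref{sec:domination}.

\section{Preliminaries on harmonic maps}\label{sec:prelim}

In this section and the next, $X$ is a closed Riemann surface of genus $g\geq2$, $\nu$ is its conformal hyperbolic metric, and $\Delta$ is the Laplacian of $\nu$. Integrals are taken against the area form of $\nu$, whose total mass is $2\pi(2g-2)$.

\subsection{Energies and Hopf differentials}
We use the disc model, $\sigma(\zeta)=4(1-|\zeta|^2)^{-2}$. A map $f:\widetilde X\to\Hyp$ is harmonic when
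\begin{equation}\label{eq:harmonic}
f_{z\bar z}=-\frac{2\bar f}{1-|f|^2}\,f_zf_{\bar z}.
\end{equation}
For a $\rho$-equivariant $f$, the quantities
\[
H=\frac{\sigma(f)}{\nu}|f_z|^2,\qquad L=\frac{\sigma(f)}{\nu}|f_{\bar z}|^2,\qquad \phi=\sigma(f)f_z\overline{f_{\bar z}}\,dz^2
\]
descend to $X$. The Jacobian of $f$ is $H-L$, and
\begin{equation}\label{eq:basic}
HL=|\phi|_\nu^2,\qquad f^*\sigma=(H+L)\nu+\phi+\bar\phi,\qquad \eu(\rho)=\frac1{2\pi}\int_X(H-L).
\end{equation}

Say that a function on $X$ \emph{has divisor} $D\geq0$ if, in a holomorphic coordinate centered at any point $x$, it is $|z|^{2D(x)}$ times a positive smooth function. The following is classical \cite[Chapter I]{SY}. If $f$ is harmonic, then $\phi$ is holomorphic. If moreover $H\not\equiv0$, then $H$ has a divisor $D\leq(\phi)$ and satisfies, off its zeros, the Bochner formula
\begin{equation}\label{eq:bochner}
\tfrac12\Delta\log H=H-L-1.
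\end{equation}
The pair $(\phi,D)$ is the holomorphic data of $f$.

\subsection{Bochner solutions}
Fix a holomorphic quadratic differential $\phi$.

\begin{defi}
Let $0\leq D\leq(\phi)$. A \emph{Bochner solution with divisor $D$} is a function $H$ with divisor $D$ that satisfies \eqref{eq:bochner} off its zeros, where $L$ denotes the smooth function $|\phi|_\nu^2/H$.
\end{defi}

If $\phi=0$, then $L=0$. Otherwise $\frac12\Delta\log|\phi|_\nu^2=-2$ off the zeros of $\phi$, so \emph{$L$ is itself a Bochner solution, with divisor $(\phi)-D$}.

If a function $P$ has divisor $D$, then $\Delta\log P$ extends smoothly to $X$. Green's formula on the complement of small discs gives
\begin{equation}\label{eq:green}
\int_X\big(1+\tfrac12\Delta\log P\big)=2\pi(2g-2-\deg D).
\end{equation}
In particular, every Bochner solution satisfies
\begin{equation}\label{eq:degree}
\int_X(H-L)=2\pi(2g-2-\deg D).
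\end{equation}

\subsection{Two tools from elliptic theory}
\emph{Strong maximum principle} \cite[Theorem 3.5]{GT}. Let $c\geq0$ be continuous on a connected open subset of $X$. A non-constant $C^2$ solution of $\Delta u=cu$ on that set cannot attain a non-negative maximum.

\emph{Sub- and supersolutions} \cite[Chapter V]{SY2}. Let $F$ be smooth on $X\times\R$. Suppose that $u_-\leq u_+$ are smooth functions with $\Delta u_-\geq F(\cdot,u_-)$ and $\Delta u_+\leq F(\cdot,u_+)$. Then $\Delta u=F(\cdot,u)$ has a smooth solution on $X$.

\section{Harmonic maps and domination}\label{sec:domination}

\subsection{Comparing two solutions}

\begin{lemma}\label{lem:comparison}
Let $H_1,H_2$ be Bochner solutions for the same $\phi$, with divisors $D_1,D_2$.
\begin{enumerate}
\item If $D_2<D_1$, then $H_1/H_2$ extends smoothly to $X$ and is everywhere less than $1$.
\item If $H_1<H_2$ off a finite set, then $D_2<D_1$.
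\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $a=H_1/H_2$ has divisor $D_1-D_2$. Since $H_1=aH_2$ and $L_2=aL_1$, subtracting the two Bochner formulas gives
\[
\tfrac12\Delta\log a=(a-1)(H_2+L_1),
\]
which holds by continuity on the whole connected set $\{a>0\}$. Thus $u=\log a$ solves $\Delta u=cu$, with the continuous coefficient $c=2(H_2+L_1)(e^u-1)/u\geq0$. At the zeros of $a$, of which there is at least one, $u$ tends to $-\infty$. So $u$ is non-constant and attains its maximum, which must then be negative.

(2) The ratio $H_1/H_2$ is bounded, so $D_2\leq D_1$. Off a finite set we have $L_1\geq L_2$, hence $H_1-L_1<H_2-L_2$. By \eqref{eq:degree}, $\deg D_2<\deg D_1$.
\end{proof}

\subsection{Theorem \ref{thmC} and Corollary \ref{corC}}
We begin with an observation. Suppose that a harmonic map with data $(\phi,D)$ and $\deg D\leq2g-2$ is an immersion off a finite subset of $X$. On the connected complement of that subset, $H-L$ has constant sign, and by \eqref{eq:degree} the sign is positive. Lemma \ref{lem:comparison}(2) applies to $L$ and $H$ when $\phi\neq0$, so in all cases
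\begin{equation}\label{eq:orientation}
L<H\ \text{ off a finite set},\qquad\text{and}\qquad 2D<(\phi).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $H_1,L_1$ be the energies of $f$ and $H_2,L_2$ those of $h$. Put $a=H_1/H_2$ and $b=L_1/H_2$. From $H_1L_1=H_2L_2$ we get $L_2=abH_2$, so \eqref{eq:basic} gives
\begin{equation}\label{eq:factor}
h^*\sigma-f^*\sigma=(1+ab-a-b)H_2\,\nu=(1-a)(1-b)H_2\,\nu .
\end{equation}

Assume $D_2<D_1$ and $D_2<(\phi)-D_1$. By Lemma \ref{lem:comparison}(1), $a$ and $b$ are smooth and less than $1$ on $X$; if $\phi=0$, simply $b=0$. So \eqref{eq:factor} is positive semi-definite, and definite where $H_2>0$. Where $H_2=0$ we also have $L_2=abH_2=0$, so $h$ is not an immersion there. Hence $f^*\sigma<h^*\sigma$.

Conversely, assume $f^*\sigma<h^*\sigma$. Off a finite set we have $(1-a)(1-b)>0$ by \eqref{eq:factor}, and $ab<1$ by \eqref{eq:orientation} applied to $h$. These force $a<1$ and $b<1$. Lemma \ref{lem:comparison}(2) now gives $D_2<D_1$ and, when $\phi\neq0$, $D_2<(\phi)-D_1$.
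\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
By \eqref{eq:orientation}, $2D_1<(\phi)$. So $D_2<D_1$ implies $D_1+D_2<(\phi)$, and the first half of the preceding proof, which assumed nothing about $h$, gives domination. Conversely, domination makes $h$ an immersion wherever $f$ is one, hence off a finite subset of $X$. This is all that the second half used.
\end{proof}

\subsection{Constructing branched harmonic immersions}

\begin{prop}\label{prop:existence}
Let $D$ be an effective divisor with $2D<(\phi)$ and $\deg D<2g-2$. Then $(\phi,D)$ is the holomorphic data of a harmonic branched immersion $h$, equivariant for a representation $j$ with $\eu(j)=2g-2-\deg D$.
\end{prop}

\begin{proof}
\emph{Step 1: the energy.} Choose any function $P$ with divisor $D$, and put $Q=|\phi|_\nu^2/P$ and $c=1+\frac12\Delta\log P$. Both are smooth. The function $H=Pe^u$ is a Bochner solution as soon as $u$ is smooth and
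\begin{equation}\label{eq:scalar}
\tfrac12\Delta u=Pe^u-Qe^{-u}-c .
\end{equation}
By \eqref{eq:green}, $\int_Xc>0$. So there is $\lambda>0$ for which $\lambda P-Q-c$ has integral zero, and we can solve the linear equation $\frac12\Delta v=\lambda P-Q-c$. For a large constant $N$, the functions $u_\pm=v\pm N$ satisfy $e^{u_-}\leq\min(\lambda,1)$ and $e^{u_+}\geq\max(\lambda,1)$. They are therefore a subsolution and a supersolution of \eqref{eq:scalar}, and $H$ exists. Moreover $L/H$ is smooth and less than $1$ on $X$. This is trivial if $\phi=0$, and otherwise it is Lemma \ref{lem:comparison}(1), since $D<(\phi)-D$.

\smallskip
\emph{Step 2: the map.} Identify $\widetilde X$ with the unit disc, and choose a holomorphic function $p$ on it whose divisor is the lift $\widetilde D$ of $D$. Write
\[
\phi=pq\,dz^2,\qquad H\nu=|p|^2e^{2w}|dz|^2,\qquad L\nu=|q|^2e^{-2w}|dz|^2,
\]
with $q$ holomorphic and $w$ smooth and real. Equation \eqref{eq:bochner} becomes $4w_{z\bar z}=|p|^2e^{2w}-|q|^2e^{-2w}$. Hence the $1$-forms
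\[
\xi=pe^w\,dz+\bar qe^{-w}\,d\bar z,\qquad \omega=w_z\,dz-w_{\bar z}\,d\bar z
\]
satisfy $d\xi=-\omega\wedge\xi$ and $d\omega=-\frac12\xi\wedge\bar\xi$. These identities say that the $\mathfrak{su}(1,1)$-valued form $\Omega$ below satisfies $d\Omega+\Omega\wedge\Omega=0$. As $\widetilde X$ is simply connected, there is $\Phi:\widetilde X\to\mathrm{SU}(1,1)$ with $d\Phi=\Phi\,\Omega$:
\[
\Omega=\frac12\begin{pmatrix}\omega&\xi\\ \bar\xi&-\omega\end{pmatrix},\qquad
\Phi=\begin{pmatrix}s&t\\ \bar t&\bar s\end{pmatrix},\qquad |s|^2-|t|^2=1.
\]
Set $h=\Phi\cdot0=t/\bar s$. From $dt=\frac12(s\xi-t\omega)$ and $d\bar s=\frac12(\bar t\xi-\bar s\omega)$ we find
\begin{equation}\label{eq:dh}
dh=\frac{\xi}{2\bar s^2},\qquad 1-|h|^2=\frac1{|s|^2}.
\end{equation}
So $h$ has energies $H,L$ and Hopf differential $\phi$. It satisfies \eqref{eq:harmonic}, because
\[
h_{z\bar z}=\Big(w_{\bar z}-\frac{2\,\partial_{\bar z}\bar s}{\bar s}\Big)h_z
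=-\frac{\bar t\,\bar qe^{-w}}{\bar s}\,h_z
=-\frac{2\bar h}{1-|h|^2}\,h_{\bar z}h_z .
\]

\smallskip
\emph{Step 3: equivariance.} Since $L/H<1$, the map $h$ is an orientation-preserving immersion off $\widetilde D$. The tensor $h^*\sigma=(H+L)\nu+\phi+\bar\phi$ is $\Gamma$-invariant. So for $\gamma\in\Gamma$, the maps $h$ and $h\circ\gamma$ are orientation-preserving local isometries from the connected surface $(\widetilde X\setminus\widetilde D,h^*\sigma)$ to $\Hyp$. Thus $h\circ\gamma=j(\gamma)\circ h$ for a unique $j(\gamma)\in\psl$, and uniqueness makes $j$ a homomorphism. Its Euler number is given by \eqref{eq:basic} and \eqref{eq:degree}.

\smallskip
\emph{Step 4: branch points.} Center $z$ at a point of $\widetilde D$ of multiplicity $n-1$. By \eqref{eq:dh} and $L/H<1$,
\[
dh=\alpha z^{n-1}dz+\beta\bar z^{n-1}d\bar z+O(|z|^n),\qquad|\beta|<|\alpha| .
\]
The real-linear map $\zeta\mapsto\alpha\zeta+\beta\bar\zeta$ is invertible. After a real-affine change of the target coordinate, we therefore have $h=z^n(1+\varepsilon)$ with $\varepsilon=O(|z|)$ and $d\varepsilon=O(1)$. Then $z(1+\varepsilon)^{1/n}$ is a $C^1$ coordinate, and $h$ is its $n$-th power.
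\end{proof}

\subsection{Theorem \ref{thmA}}

\begin{proof}[Proof of Theorem \ref{thmA}]
Since $\eu(\rho)>0$, \eqref{eq:basic} shows that $H(f)\not\equiv0$. Let $(\phi,D_1)$ be the holomorphic data of $f$. By \eqref{eq:degree}, $\deg D_1=2g-2-\eu(\rho)\geq k$, and by \eqref{eq:orientation}, $2D_1<(\phi)$. Remove $k$ points from $D_1$, counted with multiplicity, to get an effective divisor $D_2<D_1$. Then $2D_2<D_1+D_2<(\phi)$ and $\deg D_2<2g-2$. Proposition \ref{prop:existence} gives $j$ and $h$ with data $(\phi,D_2)$ and $\eu(j)=\eu(\rho)+k$. By Theorem \ref{thmC}, $f^*\sigma<h^*\sigma$.
\end{proof}

\section{Anti-de Sitter \texorpdfstring{$3$}{3}-manifolds}\label{sec:ads}

\subsection{Anti-de Sitter space}
The space $\ads$ is $\psl$ with the bi-invariant Lorentzian metric given by a multiple of the Killing form. Fix $o\in\Hyp$. Let $R^\theta$ be the rotation of angle $\theta$ about $o$, and let $T^r$ be the translation of length $r$ along a fixed geodesic through $o$. The stabilizer $\ell=\{R^\theta\}$ of $o$ is a closed timelike geodesic. So are its translates, which are the sets $\{A:A(y)=y'\}$ for $y,y'\in\Hyp$.

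For $y=R^\theta T^r(o)$, we write $B_y=R^\theta T^rR^{-\theta}$ for the translation from $o$ to $y$. It depends smoothly on $y\in\Hyp$, and $B_o$ is the identity.

\subsection{Branched AdS manifolds}
By the Cartan decomposition, the map
\[
(r,\theta,\eta)\longmapsto R^\theta T^rR^{-\eta}
\]
is a diffeomorphism from $(0,\infty)\times(\R/2\pi\Z)^2$ onto $\ads\setminus\ell$. The universal cover of $\ads\setminus\ell$ is thus $(0,\infty)\times\R^2$, and the translations $\varphi_{(\theta_0,\eta_0)}$ of the last two coordinates act on it by isometries. The next definition is the one used in \cite[Section 4.2]{DMS}, after \cite{Jan}.

\begin{defi}\label{def:branched}
An AdS structure on the complement of a link is \emph{branched} if each component $K$ has a tubular neighborhood $\mathcal T\cong\mathbb D^2\times\Sone$ on which, up to an isometry of $\ads$, the following hold.
\begin{enumerate}
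\item The developing map of $\mathcal T\setminus K$ avoids $\ell$. In cylindrical coordinates on the universal cover, it has a limit as the radius tends to $0$. This limit is a continuous extension, is independent of the meridian angle, and maps the lifted core onto $\ell$.
\item After lifting to the universal cover of $\ads\setminus\ell$, the holonomy of a longitude is $\varphi_{(0,2\pi)}$, and that of a meridian is $\varphi_{(\theta_0,\eta_0)}$ with $\theta_0,\eta_0\in2\pi\Z$.
\end{enumerate}
\end{defi}

\begin{remark}\label{rem:check}
Suppose that the developing map descends to $\mathcal T\setminus K$ and extends to a continuous map $\delta:\mathcal T\to\ads$ with $\delta^{-1}(\ell)=K$ and $\delta(K)=\ell$. Then (1) holds. The lifted holonomy of a loop is the translation by the total change of $(\theta,\eta)$ along its image under $\delta$. It therefore depends only on the homotopy class of $\delta:\mathcal T\setminus K\to\ads\setminus\ell$.
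\end{remark}

\section{From domination to branched anti-de Sitter manifolds}\label{sec:B}

This section is the proof of Theorem \ref{thmB}. Let $\dev:M\to\ads$ be the second projection, $\dev(x,A)=A$.

\subsection{The circle bundle}\label{sec:bundle}
An isometry $A$ sends $f(x)$ to $h(x)$ exactly when $B_{h(x)}^{-1}AB_{f(x)}$ fixes $o$. Hence
\begin{equation}\label{eq:trivial}
\widetilde\Sigma\times\R/2\pi\Z\longrightarrow M,\qquad(x,t)\longmapsto\big(x,\,B_{h(x)}R^{-t}B_{f(x)}^{-1}\big)
\end{equation}
identifies $M$, as a $C^1$ submanifold, with an open solid torus. It also makes $\mathcal F$ a trivial principal $\Sone$-bundle. The equivariance of $f$ and $h$ shows that the action of $\Gamma$ preserves $M$. Since $\mathcal F$ is equivariant and $\Gamma$ acts freely and properly discontinuously on $\widetilde\Sigma$, it does so on $M$. This proves (1) and (2).

Let $(v,0)$ be a tangent vector to $M$ at $(x,A)$ that lies in the kernel of $d(\dev)$. Differentiating $A(f(x))=h(x)$ gives $dA(df(v))=dh(v)$. As $A$ is an isometry, $f^*\sigma(v,v)=h^*\sigma(v,v)$. If $x\notin C$, domination forces $v=0$. Thus $\dev$ is a local diffeomorphism on $M_*$, and pulling back by it defines an AdS structure. It maps each fiber $\mathcal F^{-1}(x)$ bijectively onto the timelike geodesic $\{A:A(f(x))=h(x)\}$. This proves (3).

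We have $\dev(\gamma\cdot m)=(j(\gamma),\rho(\gamma))\cdot\dev(m)$. So the AdS structure descends to $M_*/\Gamma$, and its holonomy is $(j,\rho)$ composed with the monodromy $\pi_1(M_*/\Gamma)\to\Gamma$ of the covering $M_*\to M_*/\Gamma$. This covering is the pullback of $\widetilde\Sigma\to\Sigma$ by the map $M_*/\Gamma\to\Sigma\setminus C_0\subset\Sigma$. This gives the factorization in (4).

\subsection{The singular fibers}
It remains to check Definition \ref{def:branched} along the fiber $K$ over a point $x_0\in C$. Composing $f$ and $h$ with isometries changes $\dev$ by an isometry of $\ads$, so we may assume $f(x_0)=h(x_0)=o$. Then $\dev(K)=\ell$.

Take coordinate discs about $x_0$ and $o$ in which $h$ is $z\mapsto z^n$, the first containing no other point of $C$. Let $U$ be a smaller concentric disc about $x_0$, disjoint from its $\Gamma$-translates, such that the geodesic segment $[h(x),o]$ stays in the target disc for all $x\in U$. Then $\mathcal T=\mathcal F^{-1}(U)$ is a tubular neighborhood of $K$ that embeds in $M/\Gamma$.

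For $x\in U\setminus\{x_0\}$, the half-open segment $[h(x),o)$ lifts through $z\mapsto z^n$ to a path $\tau$ that starts at $x$, avoids $C$ and converges to $x_0$. This path is $C^1$, since $h$ is a local diffeomorphism along it. By domination,
\begin{equation}\label{eq:radial}
d_\sigma(o,f(x))\leq\mathrm{length}(f\circ\tau)<\mathrm{length}(h\circ\tau)=d_\sigma(o,h(x)).
\end{equation}

Now contract $f$ to a point. For $0\leq s\leq1$, let $f_s(x)$ be the point of $[o,f(x)]$ at distance $s\,d_\sigma(o,f(x))$ from $o$. In the coordinates \eqref{eq:trivial} on $\mathcal T\setminus K$, put
\[
\delta_s(x,t)=B_{h(x)}R^{-t}B_{f_s(x)}^{-1}.
\]
This isometry sends $f_s(x)$ to $h(x)$. By \eqref{eq:radial}, these two points are at different distances from $o$, so it does not fix $o$. Thus $\delta_s$ is a homotopy of maps $\mathcal T\setminus K\to\ads\setminus\ell$, with $\delta_1=\dev$. In particular, Remark \ref{rem:check} applies, and the lifted holonomy can be read from $\delta_0$. Writing $h(x)=R^\theta T^r(o)$, we have
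\[
\delta_0(x,t)=R^\theta T^rR^{-(\theta+t)},\qquad\text{that is,}\qquad\eta=\theta+t .
\]
Along a longitude, $x$ is fixed and $t$ increases by $2\pi$, so the holonomy is $\varphi_{(0,2\pi)}$. Along a suitably oriented meridian, $t$ is fixed and $h(x)$ winds $n$ times around $o$, so the holonomy is $\varphi_{(2\pi n,2\pi n)}$. The structure is therefore branched along $K$, and Theorem \ref{thmB} is proved. \qed

\begin{thebibliography}{BBDH}

\bibitem[AL]{AL} D. Alessandrini and Q. Li, \emph{AdS $3$-manifolds and Higgs bundles}, Proc. Amer. Math. Soc. \textbf{146} (2018); arXiv:1510.07745.

\bibitem[BBDH]{BBDH} I. Biswas, S. Bradlow, S. Dumitrescu and S. Heller, \emph{Uniformization of branched surfaces and Higgs bundles}, arXiv:2101.03080.

\bibitem[BW]{BW} J. Bryan and R. Wentworth, \emph{The multi-monopole equations for K\"ahler surfaces}, Turkish J. Math. \textbf{20} (1996).

\bibitem[DMS]{DMS} F. Diaf, A. Mesbah and N. Sagman, \emph{Domination between non-Fuchsian representations and anti-de Sitter geometry}, arXiv:2511.10570.

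\bibitem[DT]{DT} B. Deroin and N. Tholozan, \emph{Dominating surface group representations by Fuchsian ones}, Int. Math. Res. Not. IMRN (2016), no. 13.

\bibitem[GK]{GK} F. Gu\'eritaud and F. Kassel, \emph{Maximally stretched laminations on geometrically finite hyperbolic manifolds}, Geom. Topol. \textbf{21} (2017).

\bibitem[GKW]{GKW} F. Gu\'eritaud, F. Kassel and M. Wolff, \emph{Compact anti-de Sitter $3$-manifolds and folded hyperbolic structures on surfaces}, Pacific J. Math. \textbf{275} (2015).

\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[Hit]{Hit} N. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. (3) \textbf{55} (1987).

\bibitem[Jan]{Jan} A. Janigro, Ph.D. thesis on anti-de Sitter $3$-manifolds with spin-cone singularities, as reported in \cite{DMS}.

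\bibitem[Kas]{Kas} F. Kassel, \emph{Quotients compacts d'espaces homog\`enes r\'eels ou $p$-adiques}, Ph.D. thesis, Universit\'e Paris-Sud, 2009.

\bibitem[KW]{KW} J. Kazdan and F. Warner, \emph{Curvature functions for compact $2$-manifolds}, Ann. of Math. (2) \textbf{99} (1974).

\bibitem[Sal]{Sal} F. Salein, \emph{Vari\'et\'es anti-de Sitter de dimension $3$ exotiques}, Ann. Inst. Fourier \textbf{50} (2000).

\bibitem[SG]{SG} P. M. Silva and P. B. Gothen, \emph{The conformal limit and projective structures}, arXiv:2401.07759.

\bibitem[SY1]{SY} R. Schoen and S.-T. Yau, \emph{Lectures on harmonic maps}, International Press, 1997.

\bibitem[SY2]{SY2} R. Schoen and S.-T. Yau, \emph{Lectures on differential geometry}, International Press, 1994.

\end{thebibliography}

\end{document}
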